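\documentclass[a4paper,11pt,DIV=14,parskip=half-,abstract=true]{scrartcl}

\usepackage[centertags]{amsmath}
\usepackage{enumerate,amsfonts,amssymb,amsthm,cite}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\providecommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sc}{R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title{A Short Proof of Scalar Curvature Blow-up at Type~I Singular Points of the Ricci Flow}
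\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buzano and Di Matteo recently proved that at a Type~I singular point of a Ricci flow, the scalar curvature is eventually bounded below by a positive multiple of $(T-t)^{-1}$, even if the flow is not globally of Type~I. Their argument rests on Bamler's compactness and structure theory for singular limits. We give a short proof, in the same generality, which needs no tangent flow. It consists of integrating a differential inequality for the value of the conjugate heat kernel at the singular point. The main step towards this inequality is an integration by parts on a single time slice.
\end{abstract}

\section{Introduction and Main Result}

Throughout, $(M^n,g(t))_{t\in[0,T)}$, with $T<\infty$, is a solution of $\partial_t g=-2\Ric$ on a connected manifold. We assume that its time slices are complete and that
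\begin{equation}\label{eq.bdd}
\sup_{M\times[0,T']}\abs{\Rm}<\infty \quad\text{for every } T'<T,
\qquad\qquad \sup_{M\times[0,T)}\abs{\Rm}=\infty .
\end{equation}
The manifold need not be closed, and $g(0)$ need not have positive injectivity radius.

Such a flow is of Type~I in the sense of Hamilton \cite{Ham95} if $(T-t)\abs{\Rm}$ is bounded on all of $M\times[0,T)$. Under this \emph{global} hypothesis, Enders, M\"uller and Topping \cite{EMT11} showed that blow-ups at a singular point subconverge to a non-flat shrinking soliton, so that the scalar curvature $\Sc$ at that point grows like $(T-t)^{-1}$. Mantegazza and M\"uller \cite{MM15} gave a second proof using Perelman's entropy. Buzano and Di Matteo introduced a \emph{local} Type~I condition in \cite{BuDM1}, and showed in \cite[Theorem~1.1]{BuDM2} that it already forces the same growth. Our purpose is to give a simpler proof of their theorem.

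\begin{theorem}[Scalar Curvature at Type~I Singular Points, \cite{BuDM2}]\label{mainthm}
Suppose that $p$ is a Type~I singular point of a complete Ricci flow $(M,g(t))_{t\in[0,T)}$ satisfying \eqref{eq.bdd}. Then for some $c_0>0$ and $T_0\in[0,T)$,
\begin{equation*}
\Sc(p,t)\geq \frac{c_0}{T-t} \qquad\text{for all } t\in[T_0,T).
\end{equation*}
\end{theorem}

The terminology is that of \cite{BuDM1,BuDM2}.

\begin{definition}[Riemann Scale and Type~I Singular Points]
Write
\begin{equation*}
\cP(p,t,r):=B_{g(t)}(p,r)\times\big((t-r^2,t+r^2)\cap[0,T)\big).
\end{equation*}
The \emph{Riemann scale} $r_{\Rm}(p,t)$ is the supremum of all $r>0$ such that $\abs{\Rm}<r^{-2}$ on $\cP(p,t,r)$. We call $p$ a \emph{Type~I singular point} if
\begin{equation}\label{eq.typeI}
0<\limsup_{t\nearrow T}\,(T-t)\,r_{\Rm}^{-2}(p,t)<\infty .
\end{equation}
\end{definition}

In particular, a flow with bounded scalar curvature has no Type~I singular points. A recent preprint \cite{OAI} announces that such a flow can nevertheless become singular in high dimensions.

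The difficulty in Theorem~\ref{mainthm} is that \eqref{eq.typeI} controls the curvature only on a small ball of each rescaled flow, so that a complete smooth blow-up limit may not exist. The proof in \cite{BuDM2}, which is the only one we know of, therefore takes a singular tangent flow, using Bamler's $\mathbb{F}$-compactness theory \cite{Bam2} and his structure theory \cite{Bam3}. It locates $p$ in the regular part of this limit by means of $H$-centres and Gromov--Hausdorff convergence, and concludes with the strong maximum principle, analyticity, and the structure theorem for static limits.

We use no result of \cite{Bam2,Bam3} or of \cite{BuDM1,BuDM2}, and our only compactness argument is the Arzel\`a--Ascoli theorem on one coordinate ball. Besides Perelman's estimates and standard local theory, we need a Poincar\'e inequality and an $\eps$-regularity theorem. Both go back to Hein and Naber \cite{HN14}. We use the versions in \cite{Bam1}, the paper of estimates for smooth flows on which \cite{Bam2,Bam3} are built.

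The idea is as follows. Let $(4\pi\tau)^{-n/2}e^{-f_\tau}$ be the conjugate heat kernel based at $(p,b)$, where $b<T$ is a \emph{regular} time and $\tau=b-t$. If $(T-b)\Sc(p,b)$ is small, then on average over a long range of scales $\tau\gg T-b$ the flow is almost Ricci-flat and almost self-similar. The model is a static cone with vertex $o$, on which $f_\tau=d^2(o,\cdot)/4\tau+\mathrm{const}$. As $p$ is singular, the cone should not be Euclidean, and as the geometry near $p$ is controlled, $p$ should not be its vertex. Then $f_\tau(p)$ decreases at a definite rate in $\log\tau$. But $f_\tau(p)$ is bounded, so the range of scales cannot be long. Lemma~\ref{lemma.decay} establishes this decrease directly, without constructing a cone.

Several ingredients are borrowed. The upper bound for $f_\tau(p)$ via the reduced length of a constant path appears in \cite[Lemma~3.6]{BuDM2}, where it is adapted from work of Li--Wang and Bertellotti--Buzano. The cone picture underlies \cite{Bam3}, where the evolution of $\Sc$ is used to detect almost static flows, and Poincar\'e inequalities are used to derive approximate soliton identities. Our integration by parts is a form of Stein's identity for the Gamma distribution, applied to $\abs{\nabla f_\tau}^2$.

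Section~\ref{sec.background} states the results we quote, and Section~\ref{sec.proof} contains the proof.

\section{Heat Kernels and Entropy in Brief}\label{sec.background}

In this section $(p,b)\in M\times(0,T)$ is arbitrary, and we suppress it from the notation. Let $u$ be the conjugate heat kernel based at $(p,b)$, that is, the minimal positive solution of $-\partial_t u=\Delta u-\Sc u$ with $u(\cdot,t)\to\delta_p$ as $t\nearrow b$. For $\tau\in(0,b)$, define a function $f_\tau$, a rescaled metric $g_\tau$ and a probability measure $\nu_\tau$ by
\begin{equation*}
u(\cdot,b-\tau)=(4\pi\tau)^{-\frac n2}e^{-f_\tau},\qquad
g_\tau:=\tau^{-1}g(b-\tau),\qquad
d\nu_\tau:=(4\pi)^{-\frac n2}e^{-f_\tau}\,dV_{g_\tau}.
\end{equation*}
We write $\Rm_\tau$, $\Ric_\tau$, $\Sc_\tau$ for the curvatures of $g_\tau$. \emph{Norms and spatial derivatives of objects indexed by $\tau$ are taken with respect to $g_\tau$}, whereas $\Sc(x,t)$ always refers to the unscaled flow. The equation for $u$ becomes
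\begin{equation}\label{eq.f}
\tau\partial_\tau f_\tau=\Delta f_\tau-\abs{\nabla f_\tau}^2+\Sc_\tau-\tfrac n2 ,
\end{equation}
and Duhamel's formula for $(\partial_t-\Delta)\Sc=2\abs{\Ric}^2$ reads
\begin{equation}\label{eq.duhamel}
\Sc(p,b)=\int_M \Sc(\cdot,b-\theta)\,d\nu_\theta
+2\int_0^\theta\!\!\int_M\abs{\Ric_\tau}^2\,d\nu_\tau\,\frac{d\tau}{\tau^2},
\qquad 0<\theta<b.
\end{equation}

\begin{definition}[Entropies and Reduced Distance]
The \emph{pointed Nash entropy} and \emph{Perelman's pointed entropy} are
\begin{equation*}
\cN(\tau):=\int_M f_\tau\,d\nu_\tau-\frac n2,\qquad
\cW(\tau):=\cN(\tau)+\int_M\big(\abs{\nabla f_\tau}^2+\Sc_\tau\big)\,d\nu_\tau-\frac n2 .
\end{equation*}
The \emph{reduced distance} is
\begin{equation*}
\ell(x,b-\tau):=\frac1{2\sqrt\tau}\,\inf_\gamma\int_0^\tau\sqrt\sigma\,
\Big(\Sc(\gamma(\sigma),b-\sigma)+\abs{\gamma'(\sigma)}^2_{g(b-\sigma)}\Big)\,d\sigma ,
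\end{equation*}
where $\gamma\colon[0,\tau]\to M$ ranges over piecewise smooth paths from $p$ to $x$.
\end{definition}

The results below hold on every complete Ricci flow whose curvature is bounded on compact time intervals. For the heat kernel statements in the non-compact case, including the convergence of the integrals above, see \cite{CTY11} and \cite[Appendix~A]{Bam4}.

\begin{proposition}[Perelman \cite{Per}]\label{prop.perelman}
The following hold.
\begin{enumerate}[i)]
\item \emph{(Entropy formula; see also \cite[Section~2]{HN14}.)} We have $\cW(\theta)\leq\cN(\theta)$ and
\begin{equation*}
\cW(\theta)=-2\int_0^\theta\!\!\int_M\abs{\Ric_\tau+\nabla^2f_\tau-\tfrac12g_\tau}^2\,d\nu_\tau\,\frac{d\tau}\tau .
\end{equation*}
\item \emph{(Harnack inequality, \cite[Corollary~9.5]{Per}.)} We have $f_\tau\leq\ell(\cdot,b-\tau)$.
\item \emph{(Non-collapsing, \cite[Section~7.3]{Per} and \cite[Theorem~8.1]{MT07}.)} Suppose that $0<t_0<b\leq A$, and that $\ell(\cdot,t_0)\leq A$ on an open set of $g(t_0)$-volume at least $A^{-1}$. Then there is $\kappa=\kappa(n,A)>0$ such that
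\begin{equation*}
\Vol_{g(b)}B_{g(b)}(p,r)\geq\kappa r^n \qquad\text{for } 0<r<\min\big\{r_{\Rm}(p,b),\sqrt{b-t_0}\,\big\}.
\end{equation*}
\end{enumerate}
\end{proposition}

\begin{proposition}[Poincar\'e Inequality, Theorem 11.1 of \cite{Bam1}]\label{prop.poincare}
There is a universal constant $C_P$ such that every $h\in C^1(M)\cap L^1(\nu_\tau)$, with mean $\bar h:=\int_M h\,d\nu_\tau$, satisfies
\begin{equation*}
\int_M\abs{h-\bar h}\,d\nu_\tau\leq C_P\int_M\abs{\nabla h}_{g_\tau}\,d\nu_\tau .
\end{equation*}
\end{proposition}

\begin{proposition}[$\eps$-Regularity, Theorem 10.2 of \cite{Bam1}]\label{prop.epsreg}
There is $\eps=\eps(n)>0$ such that $\cN(\tau)\geq-\eps$ implies $r_{\Rm}(p,b)\geq\eps\sqrt\tau$.
\end{proposition}

As here, the curvature scale in \cite[Definition~10.1]{Bam1} is defined with cylinders extending both forwards and backwards in time. Proposition~\ref{prop.epsreg} is proved by point-picking and involves only smooth limits. From now on, $\eps$ denotes its constant.

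\section{Conjugate Heat Kernels at Type~I Singular Points}\label{sec.proof}

Fix a Type~I singular point $p$. We use the kernels based at $(p,b)$ for varying $b$, and call $(b,\tau)$ \emph{admissible} if $T/2\leq b<T$ and $0<\tau\leq T/4$. Constants may depend on the flow and on $p$, but \emph{never on $b$ or $\tau$}. The value of $C$ may change from line to line.

By the maximum principle $\Sc$ is bounded below, so we can fix $\Lambda\geq0$ with
\begin{equation}\label{eq.Lambda}
\Sc+\Lambda\geq 4/T\qquad\text{on } M\times[0,T).
\end{equation}
Moreover, there is $a\in(0,\frac14]$ such that
\begin{equation}\label{eq.scale}
a\sqrt{T-t}<r_{\Rm}(p,t)\leq\sqrt{T-t}\qquad\text{for all } t\in[0,T).
\end{equation}
The first inequality follows from \eqref{eq.typeI} for $t$ near $T$, and from \eqref{eq.bdd} for the remaining times. If the second failed at some time $t$, the curvature would be bounded on $U\times[t,T)$ for a neighbourhood $U$ of $p$. The metrics $g(s)$, $s\in[t,T)$, would then be uniformly equivalent on $U$, so $r_{\Rm}(p,s)$ would stay bounded away from zero, contrary to \eqref{eq.typeI}. (Compare \cite[Corollary~2.4]{BuDM1}.)

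We first record that the rescaled metrics and potentials are uniformly controlled near $p$.

\begin{lemma}[Uniform bounds]\label{lemma.bounds}
There are positive constants $\rho$, $Y$ and $C_0,C_1,\dots$ such that for every admissible $(b,\tau)$ we have $\cW(\tau)\geq-Y$ and
\begin{equation}\label{eq.local}
\inj_{g_\tau}(p)\geq\rho,\qquad
\abs{\nabla^k\Rm_\tau}+\abs{\nabla^kf_\tau}\leq C_k \quad\text{on } B_{g_\tau}(p,\rho),\quad k\geq0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Reduced distance.} For the moment let $T/8\leq t<b<T$ be arbitrary, and put $\tau:=b-t$ and $r:=a\sqrt\tau$. By \eqref{eq.scale}, we have $\abs{\Rm}\leq r^{-2}$ on $\cP(p,t,r)$, so the metrics on this cylinder are uniformly equivalent. We claim that
\begin{equation}\label{eq.ell}
\ell\leq C\qquad\text{on }\cP(p,t,r/2).
\end{equation}
Given $(x,s)\in\cP(p,t,r/2)$, take the path which rests at $p$ from time $b$ back to time $t+r^2$, and then follows a minimising $g(t)$-geodesic, reaching $x$ at time $s$. On the first part, \eqref{eq.scale} gives $\Sc(p,b-\sigma)\leq C/\sigma$. The second part has duration between $\frac34r^2$ and $\frac54r^2$, and on it $\Sc+\abs{\gamma'}^2\leq Cr^{-2}$ and $\sigma\leq2\tau$. Each part therefore contributes at most $C\sqrt\tau$ to the integral defining $\ell$. Since $b-s\geq\tau/2$, this proves \eqref{eq.ell}.

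\emph{Step 2: Local geometry.} Taking $t=T/8$ in \eqref{eq.ell} bounds $\ell(\cdot,T/8)$ from above on the fixed ball $B_{g(T/8)}(p,a\sqrt T/6)$, uniformly for all base times in $[T/4,T)$. Applying Proposition~\ref{prop.perelman}\,iii) at each of these base times, we find $\kappa>0$ with
\begin{equation}\label{eq.vol}
\Vol_{g(t)}B_{g(t)}(p,r)\geq\kappa r^n\qquad\text{whenever } T/4\leq t<T,\quad 0<r\leq a\sqrt{T-t}.
\end{equation}
Now let $(b,\tau)$ be admissible, so that \eqref{eq.vol} applies to $t=b-\tau$ and $r=a\sqrt\tau$. Parabolic rescaling by $\tau^{-1}$ turns $\cP(p,t,r)$ into a full cylinder of radius $a$ with central metric $g_\tau$. The injectivity radius estimate of \cite{CGT82} and Shi's local estimates \cite{Shi89,Ham95} give uniformly bounded geometry, to all orders, on a smaller cylinder of fixed size. There the rescaled kernel is a positive solution of a linear parabolic equation with uniformly controlled coefficients, and its integral over each time slice is at most one. Interior estimates thus bound it, together with all its derivatives, on a still smaller fixed cylinder. By \eqref{eq.ell} and Proposition~\ref{prop.perelman}\,ii), it is also bounded away from zero. Taking its logarithm gives \eqref{eq.local}.

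\emph{Step 3: Entropy.} Since $\Sc_\tau\geq-\Lambda T$, the inequality $\cW(\tau)\leq\cN(\tau)$ gives $\int_M\abs{\nabla f_\tau}^2d\nu_\tau\leq C$. Hence $\int_M\abs{f_\tau-\bar f_\tau}\,d\nu_\tau\leq C$ by Proposition~\ref{prop.poincare}. By \eqref{eq.local}, the ball $B_{g_\tau}(p,\rho)$ has $\nu_\tau$-measure at least $C^{-1}$, and $\abs{f_\tau}\leq C_0$ on it. It follows that $\abs{\bar f_\tau}\leq C$, so $\cW(\tau)\geq\bar f_\tau-n-\Lambda T$ is uniformly bounded below.
\end{proof}

We measure the failure of $(g_\tau,f_\tau)$ to be a Ricci-flat shrinking soliton by
\begin{equation*}
D(\tau):=\int_M\Big(\abs{\Ric_\tau}^2+\abs{\nabla^2f_\tau-\tfrac12g_\tau}^2\Big)\,d\nu_\tau .
\end{equation*}
The next lemma takes the place of the analysis of tangent flows.

\begin{lemma}[Decrease of the potential]\label{lemma.decay}
There is $\delta>0$ such that every admissible $(b,\tau)$ with $\cN(\tau)\leq-\eps$ satisfies
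\begin{equation}\label{eq.decay}
\tau\partial_\tau f_\tau(p)\leq-\delta+\delta^{-1}D(\tau).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are admissible pairs $(b_i,\tau_i)$ with $\cN_i\leq-\eps$ for which \eqref{eq.decay} fails with $\delta=1/i$. Here we index by $i$ all objects belonging to $(b_i,\tau_i)$. Set
\begin{equation*}
q_i:=\abs{\nabla f_i}^2,\qquad E_i:=\nabla^2f_i-\tfrac12g_i,
\end{equation*}
so that
\begin{equation}\label{eq.gradq}
\nabla q_i=\nabla f_i+2E_i(\nabla f_i).
\end{equation}
By \eqref{eq.f}, the failure of \eqref{eq.decay} means that
\begin{equation}\label{eq.fail}
(\tr E_i+\Sc_i-q_i)(p)>-\tfrac1i+iD_i .
\end{equation}
The left-hand side is bounded by \eqref{eq.local}, so $D_i\to0$. We will reach a contradiction by showing that a subsequence of $\cN_i$ converges to a number $m\geq0$.

\emph{Step 1: The limit near $p$.} In $g_i$-normal coordinates at $p$, the bounds \eqref{eq.local} allow us to pass to a subsequence for which $(g_i,f_i)$ converges smoothly on $B:=\{x\in\mathbb{R}^n:\abs x\leq\rho/2\}$ to a limit $(g_\infty,f_\infty)$. The coordinates are normal for $g_\infty$ as well. Since $D_i\to0$, we have $\Ric_\infty=0$ and $\nabla^2f_\infty=\frac12g_\infty$ on $B$. Now \eqref{eq.fail} gives $q_\infty(0)\leq0$, that is, $\nabla f_\infty(0)=0$. Integrating the Hessian equation along radial geodesics, we obtain
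\begin{equation}\label{eq.model}
q_\infty=\tfrac14\abs x^2,\qquad f_\infty=m+\tfrac14\abs x^2,\qquad\text{where } m:=f_\infty(0).
\end{equation}

\emph{Step 2: We have $m\geq0$.} For $\lambda\geq0$, identity \eqref{eq.gradq} gives, on all of $M$,
\begin{equation*}
\Div\big(e^{-\lambda q_i-f_i}\nabla f_i\big)
=\Big(\frac n2-(1+\lambda)q_i+\tr E_i-2\lambda E_i(\nabla f_i,\nabla f_i)\Big)e^{-\lambda q_i-f_i}.
\end{equation*}
Note that $q_i,\abs{E_i}\in L^1(\nu_i)$ and $2\lambda q_ie^{-\lambda q_i}\leq1$. Thus the vector field and its divergence are both integrable, and as $g_i$ is complete, the divergence integrates to zero \cite{Gaf54}. Consequently
\begin{equation}\label{eq.stein}
\bigg\lvert\int_M\Big(\frac n2-(1+\lambda)q_i\Big)e^{-\lambda q_i}\,d\nu_i\bigg\rvert
\leq(\sqrt n+1)\int_M\abs{E_i}\,d\nu_i\leq(\sqrt n+1)\sqrt{D_i}.
\end{equation}
The integral on the left equals $(1+\lambda)^{1-\frac n2}Z_i'(\lambda)$, where
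\begin{equation*}
Z_i(\lambda):=(1+\lambda)^{\frac n2}\int_Me^{-\lambda q_i}\,d\nu_i .
\end{equation*}
Since $Z_i(0)=1$, we conclude that $Z_i(\lambda)\to1$ for each fixed $\lambda$. Discarding the integral over $M\setminus B$ and using \eqref{eq.model}, we find
\begin{equation}\label{eq.gauss}
1\geq e^{-m}\int_B\Big(\frac{1+\lambda}{4\pi}\Big)^{\frac n2}e^{-(1+\lambda)\abs x^2/4}\,dV_{g_\infty}.
\end{equation}
As $dV_{g_\infty}=(1+O(\abs x^2))\,dx$, this integral tends to $1$ when $\lambda\to\infty$. Hence $m\geq0$.

\emph{Step 3: We have $\cN_i\to m$.} The case $\lambda=0$ of \eqref{eq.stein} shows that $\int_Mq_i\,d\nu_i\to\frac n2$. For $h_i:=f_i-q_i$, Proposition~\ref{prop.poincare} and \eqref{eq.gradq} therefore yield
\begin{equation*}
\int_M\abs{h_i-\bar h_i}\,d\nu_i\leq2C_P\int_M\abs{E_i}\abs{\nabla f_i}\,d\nu_i
\leq2C_P\Big(D_i\int_Mq_i\,d\nu_i\Big)^{\frac12}\to0 .
\end{equation*}
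By \eqref{eq.model}, $h_i\to m$ uniformly on $B$, and $\nu_i(B)$ is bounded away from zero. Hence $\bar h_i\to m$, and
\begin{equation*}
\cN_i=\bar h_i+\int_Mq_i\,d\nu_i-\frac n2\to m\geq0 .
\end{equation*}
This contradicts $\cN_i\leq-\eps$.
\end{proof}

\begin{remark}
Estimate \eqref{eq.stein} alone does not distinguish Euclidean space from other cones. That distinction is made in \eqref{eq.gauss}, because the critical point of $f_\infty$ is a smooth point. At the vertex of $\mathbb{R}^n/\Gamma$, the integral in \eqref{eq.gauss} would tend to $1/\abs\Gamma$, in agreement with the entropy $-\log\abs\Gamma$ of this cone.
\end{remark}

It remains to integrate \eqref{eq.decay} over the scales between $T-b$ and the scale set by the scalar curvature at $(p,b)$.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $b\in[T/2,T)$ and set
\begin{equation*}
\tau_0:=\eps^{-2}(T-b),\qquad \theta:=\big(\Sc(p,b)+\Lambda\big)^{-1}.
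\end{equation*}
By \eqref{eq.Lambda}, we have $0<\theta\leq T/4$. We claim that $\theta\leq C\tau_0$, and to prove this we may assume that $\theta>\tau_0$.

From \eqref{eq.duhamel} and $\Sc\geq-\Lambda$ we get
\begin{equation*}
2\int_0^\theta\!\!\int_M\abs{\Ric_\tau}^2\,d\nu_\tau\,\frac{d\tau}\tau
\leq2\theta\int_0^\theta\!\!\int_M\abs{\Ric_\tau}^2\,d\nu_\tau\,\frac{d\tau}{\tau^2}
\leq\theta\big(\Sc(p,b)+\Lambda\big)=1 .
\end{equation*}
The integrand of $D(\tau)$ is at most $2\abs{\Ric_\tau+\nabla^2f_\tau-\frac12g_\tau}^2+3\abs{\Ric_\tau}^2$. Proposition~\ref{prop.perelman}\,i) and Lemma~\ref{lemma.bounds} thus give
\begin{equation}\label{eq.total}
\int_0^\theta D(\tau)\,\frac{d\tau}\tau\leq-\cW(\theta)+\frac32\leq Y+\frac32 .
\end{equation}
For $\tau\in(\tau_0,\theta]$, we have $r_{\Rm}(p,b)\leq\sqrt{T-b}<\eps\sqrt\tau$ by \eqref{eq.scale}, so $\cN(\tau)<-\eps$ by Proposition~\ref{prop.epsreg}. Hence \eqref{eq.decay} holds on this whole interval. Integrating it against $d\tau/\tau$, and using \eqref{eq.local} and \eqref{eq.total}, we obtain
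\begin{equation*}
\delta\log\frac\theta{\tau_0}
\leq f_{\tau_0}(p)-f_\theta(p)+\frac1\delta\int_{\tau_0}^\theta D(\tau)\,\frac{d\tau}\tau
\leq2C_0+\frac1\delta\Big(Y+\frac32\Big).
\end{equation*}
This proves the claim. In other words, there is $c>0$ such that
\begin{equation*}
\Sc(p,b)\geq\frac c{T-b}-\Lambda\qquad\text{for all } b\in[T/2,T).
\end{equation*}
The theorem follows with $c_0:=c/2$ and any $T_0\in[T/2,T)$ such that $\Lambda(T-T_0)\leq c/2$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Bam1} R.~H. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem{Bam2} R.~H. Bamler, \emph{Compactness theory of the space of super Ricci flows}, Invent. Math. 233 (2023), 1121--1277.

\bibitem{Bam3} R.~H. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

\bibitem{Bam4} R.~H. Bamler, \emph{On the fundamental group of non-collapsed ancient Ricci flows}, arXiv:2110.02254.

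\bibitem{BuDM1} R.~Buzano and G.~Di Matteo, \emph{A local singularity analysis for the Ricci flow and its applications to Ricci flows with bounded scalar curvature}, Calc. Var. Partial Differential Equations 61 (2022); arXiv:2006.16227.

\bibitem{BuDM2} R.~Buzano and G.~Di Matteo, \emph{A local singularity analysis for the Ricci flow and its applications to Ricci flows with bounded scalar curvature -- Part II}, arXiv:2606.12379.

\bibitem{CTY11} A.~Chau, L.-F. Tam and C.~Yu, \emph{Pseudolocality for the Ricci flow and applications}, Canad. J. Math. 63 (2011), 55--85.

\bibitem{CGT82} J.~Cheeger, M.~Gromov and M.~Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{EMT11} J.~Enders, R.~M\"uller and P.~M. Topping, \emph{On Type-I singularities in Ricci flow}, Comm. Anal. Geom. 19 (2011), 905--922.

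\bibitem{Gaf54} M.~P. Gaffney, \emph{A special Stokes's theorem for complete Riemannian manifolds}, Ann. of Math. 60 (1954), 140--145.

\bibitem{Ham95} R.~S. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry, Vol.~II, International Press, 1995, 7--136.

\bibitem{HN14} H.-J. Hein and A.~Naber, \emph{New logarithmic Sobolev inequalities and an $\eps$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. 67 (2014), 1543--1561.

\bibitem{MM15} C.~Mantegazza and R.~M\"uller, \emph{Perelman's entropy functional at Type I singularities of the Ricci flow}, J. Reine Angew. Math. 703 (2015), 173--199.

\bibitem{MT07} J.~Morgan and G.~Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Mathematics Monographs 3, American Mathematical Society, 2007.

\bibitem{OAI} OpenAI, \emph{A closed Ricci flow with bounded scalar curvature and finite-time curvature blowup}, preprint, September 2026, \texttt{github.com/openai/math}.

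\bibitem{Per} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Shi89} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

\end{thebibliography}
}

\end{document}
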